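# Maximally R-Symmetry Violating Two-Loop Superstring Amplitudes at All Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed formula is derived for the maximally R-symmetry violating two-loop Type II amplitudes of $N$ massless bosons and fermions, for every $N\ge4$ and to all orders in $\alpha'$. The momenta lie in eight dimensions, which is no restriction for $N\le 9$. The integrand is as simple as at four points, and it extends to any number of massive states on the leading Regge trajectory.

## 1. Introduction

Multiloop amplitudes with six or more external states probe interactions which cannot be seen at lower multiplicity, but little is known about them. The massless four-point two-loop amplitude was computed in the RNS formalism by D'Hoker and Phong [1,2] and in ten-dimensional superspace by Berkovits [3], and the two results were matched in [4]. The five-point amplitude was obtained at low energy in [5] and to all orders in $\alpha'$ by D'Hoker, Mafra, Pioline and Schlotterer [6]. Its parity-even part was then derived in the RNS formalism [7]. Beyond five points, some of the necessary spin structure sums have been performed [8], and a six-point integrand has been constructed in field theory [9]. To my knowledge, no two-loop superstring amplitude with more than five external states has been evaluated to all orders in $\alpha'$.

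In this paper, a family of two-loop amplitudes will be computed for all $N$. When the momenta lie in eight dimensions, each state has a left-moving and a right-moving charge under rotations of the remaining plane. Supersymmetry allows these charges to be violated by at most $N-4$ units, and the amplitudes which saturate the bound are called maximally R-symmetry violating. Such amplitudes were introduced for the Type IIB axio-dilaton by Boels [10] and were studied further in [11,12]. Their two-loop value is given in (3.2). For $N=4$ it is the complete amplitude of [3], including all external fermions. For $N=5$ it reproduces the corresponding components of [6,7], and for $N\geq6$ it is new.

The computation uses the unitary gauge of [2], in which the gravitino is supported at the zeros of a holomorphic one-form. The main idea is to let this one-form be a null component of the loop momentum, as for the interaction points in light-cone gauge [13]. Then $N-4$ of the vertex operators decouple from the worldsheet fermions, and only four-point spin structure sums are needed. The inputs to the derivation are the RNS prescription and four-point results of [1,2], which are stated below, and the spacetime supersymmetry Ward identities.

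## 2. N-Point Two-Loop Computation

Set $\alpha'=2$, and let $\epsilon$ be a complex null vector with $\epsilon\cdot\bar\epsilon=1$. Vectors orthogonal to $\epsilon$ and $\bar\epsilon$ will be called transverse, and all momenta $k_i$ are transverse. In this section, the first four states have transverse left-moving polarizations $e_1,\dots,e_4$ and are called gluons. The other $N-4$ states have $e_j=\epsilon$ and are called scalars.

### The prescription

The even spin structures contribute
$$
\mathcal A=\int_{\mathcal M_2}|d^3\Omega|^2\int d^{20}p\int_{\Sigma^N}\mathcal B\,\tilde{\mathcal B},\qquad \mathcal B=\sum_\delta \mathcal B_\delta, \tag{2.1}
$$
where $p^I$ for $I=1,2$ are the loop momenta and $\tilde{\mathcal B}$ is the right-moving analog of $\mathcal B$. The chiral amplitude of [1,2] is
$$
\mathcal B_\delta=m_\delta\Big\langle\prod_i V_i\Big\rangle_\delta
+Z_\delta\Big\langle T_F(q_1)T_F(q_2)\prod_i V_i\Big\rangle'_\delta
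+w_\delta\,\frac{d}{dt}\Big\langle\prod_i V_i\Big\rangle_\delta+E_\delta, \tag{2.2}
$$
where $T_F=\psi\cdot\partial x$ and
$$
V_i=dz_i\,(e_i\cdot\partial x+J_i)\,e^{ik_i\cdot x},\qquad J_i=-i(e_i\cdot\psi)(k_i\cdot\psi).
$$
The correlators are normalized free-field correlators at fixed $p^I$, and the $\psi$ propagator is the Szegő kernel $S_\delta$. The exponentials produce the factor $\mathcal I$, and each $\partial x$ which is not contracted with another $\partial x$ becomes $\Pi$, where
$$
\mathcal I=\exp\Big(i\pi\Omega_{IJ}\,p^I\!\cdot p^J+2\pi i\sum_i k_i\cdot p^I\!\int^{z_i}\!\omega_I\Big)\prod_{i<j}E(z_i,z_j)^{k_i\cdot k_j},
$$
$$
\Pi(z)=2\pi p^I\omega_I(z)-i\sum_j k_j\,\partial_z\ln E(z,z_j). \tag{2.3}
$$
Here $\omega_I$ are the normalized holomorphic one-forms and $E(z,w)$ is the prime form.

The remaining ingredients of (2.2) are as follows.

- $m_\delta$ is the chiral measure. $Z_\delta$ is the partition function with superghost insertions at the points $q_1,q_2$ where the gravitino is supported, with numerical constants absorbed. The weight $w_\delta$ is defined by $w_\delta\,\eta^{mn}=Z_\delta\langle\psi^m(q_1)\psi^n(q_2)\rangle_\delta$.
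- The prime omits the term in which both $\psi$ and $\partial x$ are contracted between the two supercurrents.
- $E_\delta$ consists of the terms in which, for one or both points $q$, a product $T_F(q)V_i$ is replaced by a multiple of $d\bar z_i\,\delta^2(z_i,q)\,e_i\cdot\psi\,e^{ik_i\cdot x}$.
- $d/dt$ is the variation of the correlator, as a one-form in each $z_i$, under the deformation of complex structure with Beltrami differential $t\mu$. It combines the stress tensor insertion of [1,2] with the $\mu$-dependent correction to the vertex operators. The role of $\mu$ is to pass to the super period matrix. This means that $\mu$ can be any Beltrami differential for which the second and third terms of (2.2) cancel when $N=0$.

Three results of [1,2] will be used.

**(a) Gauge independence.** A change of $q_1,q_2$ or $\mu$ changes $\mathcal B_\delta$ by $\sum_i d_i\mathcal R_i$. Each $\mathcal R_i$ is closed in the other points and has the same monodromy as $\mathcal B_\delta$, so that moving $z_j$ around a $B$-cycle is equivalent to shifting a loop momentum by $k_j$. Such terms drop out of the integral over $z_i$ and $p^I$. Equality up to such terms is denoted by $\simeq$.

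**(b) Spin structure sums.** Let $q_1,q_2$ be the zeros of a holomorphic one-form $P$, and write $S_{ij}=S_\delta(z_i,z_j)$. Then
$$
\sum_\delta m_\delta=\sum_\delta m_\delta S_{12}^2=0,\qquad
\sum_\delta w_\delta=\sum_\delta w_\delta S_{12}^2=\sum_\delta w_\delta S_{12}S_{23}S_{31}=0, \tag{2.4}
$$
$$
\sum_\delta w_\delta S_{12}^2S_{34}^2=\sum_\delta w_\delta S_{12}S_{23}S_{34}S_{41}=-c\prod_{a=1}^4P(z_a), \tag{2.5}
$$
where $c\neq0$ is independent of the $z_a$. Furthermore, for $1\le j\le n\le4$, the sum
$$
\sum_\delta Z_\delta\, S_\delta(q_1,z_1)S_{12}\cdots S_\delta(z_j,q_2)\times(\text{closed cycles through } z_{j+1},\dots,z_n)
$$
vanishes.

By Wick's theorem, it follows that $\sum_\delta Z_\delta\langle\psi^m(q_1)\psi^n(q_2)\prod J_a\rangle_\delta$ and $\sum_\delta w_\delta\langle\prod J_a\rangle_\delta$ vanish for fewer than four $J$'s. For four $J$'s,
$$
\sum_\delta Z_\delta\Big\langle\psi^m(q_1)\psi^n(q_2)\prod_{a=1}^4J_a\Big\rangle_\delta
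=\eta^{mn}\sum_\delta w_\delta\Big\langle\prod_{a=1}^4J_a\Big\rangle_\delta
=\eta^{mn}\,c\,t_8\prod_{a=1}^4P(z_a). \tag{2.6}
$$
Here $f_a^{mn}=e_a^mk_a^n-e_a^nk_a^m$ and
$$
t_8=\mathrm{tr}(f_1f_2f_3f_4)-\tfrac14\mathrm{tr}(f_1f_2)\,\mathrm{tr}(f_3f_4)+\text{cyclic}(2,3,4).
$$
Equation (2.6) does not require momentum conservation among the four gluons.

**(c) Four points.** For $N=4$ one has $\mathcal B\simeq C\,t_8\,\mathcal Y_4\,\mathcal I$, where $C$ is a nonzero number and
$$
\mathcal Y_4=-2k_2\cdot k_3\,\Delta(1,2)\Delta(3,4)-2k_1\cdot k_2\,\Delta(2,3)\Delta(4,1), \tag{2.7}
$$
with $\Delta(i,j)=\omega_1(z_i)\omega_2(z_j)-\omega_2(z_i)\omega_1(z_j)$.

### Choice of gauge

Since $\epsilon\cdot k_i=0$, the quantities $\ell^I=2\pi\,\epsilon\cdot p^I$ are unchanged by the monodromies. So the exact terms in (a) already drop out of the integral over the $z_i$ and the transverse loop momenta at fixed $\ell^I$ and $\Omega$. The gauge is therefore allowed to depend on $\ell^I$. Choose $q_1,q_2$ to be the zeros of
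$$
P(z)=\epsilon\cdot\Pi(z)=\ell^I\omega_I(z), \tag{2.8}
$$
which are distinct for almost all $\ell^I$.

Let $R$ be a holomorphic one-form with $P(z)R(w)-R(z)P(w)=\Delta(z,w)$. Then $u=R/P$ satisfies
$$
u(w)-u(z)=\frac{\Delta(z,w)}{P(z)P(w)}. \tag{2.9}
$$
The function $u$ is the hyperelliptic double cover of the sphere, with simple poles at $q_1$ and $q_2$. Its involution $\sigma$ exchanges $q_1$ and $q_2$ and reverses the sign of every holomorphic one-form. Use $\xi=1/u$ as the local coordinate at both points. Then $P=\pm\big(b\,\xi+O(\xi^2)\big)d\xi$ for some $b\neq0$, with the upper sign at $q_1$ and the lower sign at $q_2$.

Following [2], take $\mu=\bar\partial\Lambda/P$, where $\Lambda$ is a smooth function. Choose $\Lambda=-b$ near $q_1$ and $\Lambda=b$ near $q_2$. It will be verified below that this $\mu$ is admissible.

The deformed surface is the one on which the closed form $P_t=P+t\,d\Lambda$ is holomorphic. Since $P_t$ has the same periods and zeros as $P$, it equals $\ell^I\omega_I$ on the deformed surface, and (b) holds for all small $t$. Extend $w_\delta$ to these surfaces, rescaling by a common function of $t$ so that $c$ in (2.5) remains constant.

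In this gauge, (2.2) gives
$$
\mathcal B=-\frac c2\,t_8\,\mathcal Y_N\,\mathcal I+\sum_\delta r_\delta\Big\langle\prod_iV_i\Big\rangle_\delta
+c\,t_8\sum_i d_i\Big[\Lambda(z_i)\,\mathcal I\prod_{j\ne i}P(z_j)\Big], \tag{2.10}
$$
where $r_\delta=m_\delta-dw_\delta/dt$ and
$$
\mathcal Y_N=\Big(\sum_{i=1}^N k_i\,u(z_i)\Big)^2\prod_{i=1}^NP(z_i). \tag{2.11}
$$

### Derivation of (2.10)

First decompose the supercurrent as
$$
T_F=(\bar\epsilon\cdot\psi)(\epsilon\cdot\partial x)+(\epsilon\cdot\psi)(\bar\epsilon\cdot\partial x)+T_F^\perp .
$$
The vertex operators contain neither $\bar\epsilon\cdot\psi$ nor $\bar\epsilon\cdot\partial x$. Suppose the first term is selected at $q_1$. Its factor $\epsilon\cdot\partial x$ either becomes $P(q_1)=0$ or is contracted with the second term at $q_2$. In the latter case, $\epsilon\cdot\psi(q_2)$ can only be contracted with $\bar\epsilon\cdot\psi(q_1)$, which is the omitted double contraction. So the first term never contributes at $q_1$, and similarly at $q_2$.

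No $\bar\epsilon\cdot\psi$ is then available, so every term containing $\epsilon\cdot\psi$ drops out. Thus $T_F$ reduces to $T_F^\perp$, and each scalar vertex operator reduces to
$$
V_j\to P(z_j)\,e^{ik_j\cdot x}. \tag{2.12}
$$
Only the four gluons can now supply a $J$. In $E_\delta$, the replaced vertex operator must be a gluon, so at most three $J$'s remain and $\sum_\delta E_\delta=0$ by (b).

In the second term of (2.2), all four $J$'s are needed. Using (2.6) and $\epsilon\cdot\Pi(q_1)=\epsilon\cdot\Pi(q_2)=0$, its sum over $\delta$ is
$$
c\,t_8\;\Pi(q_1)\cdot\Pi(q_2)\;\mathcal I\prod_iP(z_i). \tag{2.13}
$$
In the third term, the derivative can be taken outside the sum:
$$
\sum_\delta w_\delta\frac d{dt}\Big\langle\prod_iV_i\Big\rangle_\delta
=c\,t_8\,\frac d{dt}\Big[\mathcal I\prod_iP_t(z_i)\Big]-\sum_\delta\frac{dw_\delta}{dt}\Big\langle\prod_iV_i\Big\rangle_\delta. \tag{2.14}
$$

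The variation of $\ln\mathcal I$ is the pairing of $\mu$ with the stress tensor $-\frac12\Pi^2$. Since $k_i^2=0$, the one-form $\Pi^2/P$ has only simple poles, located at the $z_i$, $q_1$ and $q_2$. Stokes' theorem gives
$$
\frac{d\mathcal I}{dt}=-\frac{\mathcal I}2\sum_{\rm poles}\Lambda\,\mathrm{Res}\frac{\Pi^2}{P}
=\sum_i\frac{\Lambda(z_i)}{P(z_i)}\,\partial_i\mathcal I+\frac12\Big(\Pi(q_1)^2+\Pi(q_2)^2\Big)\mathcal I, \tag{2.15}
$$
where $\mathrm{Res}_{z_i}\Pi^2=-2\,\partial_i\ln\mathcal I$ has been used. The normalization can be checked by taking $\Lambda$ to vanish near $q_1$ and $q_2$. The deformation is then the diffeomorphism generated by $\Lambda/P$, which produces exactly the first sum.

The first sum in (2.15) combines with $dP_t/dt=d\Lambda$ to give the exact term in (2.10). The second part of (2.15) combines with $\Pi(q_1)\cdot\Pi(q_2)$ in (2.13) to give
$$
\tfrac12\big(\Pi(q_1)+\Pi(q_2)\big)^2. \tag{2.16}
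$$
For $N=0$, $\Pi$ is holomorphic and hence odd under $\sigma$. So (2.16) vanishes, which shows that $\mu$ is admissible.

For general $N$, the form $\Pi+\sigma^*\Pi$ descends to the $u$-sphere, where it is determined by its poles:
$$
\Pi+\sigma^*\Pi=-i\sum_ik_i\,\frac{du}{u-u(z_i)} .
$$
Evaluating at $\xi=0$ and using $\sum_ik_i=0$, one finds $\Pi(q_1)+\Pi(q_2)=i\sum_ik_i\,u(z_i)$. This completes the derivation of (2.10).

### Polynomial form of $\mathcal Y_N$

Although (2.11) appears to have poles, it is holomorphic in the $z_i$ and polynomial in $\ell^I$. To see this, define $K_i=k_1+\dots+k_i$ and $D_i=u(z_i)-u(z_{i+1})$, with $z_{N+1}=z_1$. Then $\sum_ik_iu(z_i)=\sum_iK_iD_i$ and $\sum_iD_i=0$, so
$$
\Big(\sum_ik_i\,u(z_i)\Big)^2=-\sum_{i<j}(K_j-K_i)^2D_iD_j .
$$
Cyclically adjacent pairs drop out because the momenta are null. Using (2.9) gives
$$
\mathcal Y_N=-\sum_{i<j}{}'\,(k_{i+1}+\dots+k_j)^2\,\Delta(i,i+1)\,\Delta(j,j+1)\prod_{n\ne i,i+1,j,j+1}P(z_n), \tag{2.17}
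$$
where the sum runs over the $N(N-3)/2$ diagonals of an $N$-gon. For $N=4$, this is (2.7).

### Vanishing of the remainder

It remains to determine $c$ and to remove the $r_\delta$ term in (2.10). Both $c$ and $r_\delta$ depend only on $\Sigma$ and $P$, and not on the external states. By (2.12), the $r_\delta$ term only involves sums of $r_\delta$ against cycles through at most four points. These sums will now be shown to vanish.

*No points.* Equation (2.4) and its $t$-derivative imply $\sum_\delta r_\delta=0$.

*Two points.* They also imply $\sum_\delta r_\delta S_{12}^2=2\sum_\delta w_\delta S_{12}\,dS_{12}/dt$. By analyticity, it is enough to take $z_1,z_2$ outside the support of $\mu$. Then $dS_{12}/dt$ is proportional to the integral of $\mu(y)$ against the fermionic stress tensor insertion
$$
\partial_yS_\delta(z_1,y)S_\delta(y,z_2)-S_\delta(z_1,y)\partial_yS_\delta(y,z_2)
=\lim_{y'\to y}\big[S_\delta(z_1,y)S_\delta(y,y')S_\delta(y',z_2)+(y\leftrightarrow y')\big].
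$$
Multiplying by $w_\delta S_{12}$ closes the chains into four-cycles. By (2.5), the sum over $\delta$ is then proportional to $\int\mu P^2\propto\int d\Lambda\wedge P=0$.

*Three points.* The residues of $\sum_\delta r_\delta S_{12}S_{23}S_{31}$ are two-point sums, so it is holomorphic. It is also totally antisymmetric in the three points. Since there are only two holomorphic one-forms, it vanishes.

*Four points.* The poles of $\sum_\delta r_\delta S_{12}^2S_{34}^2$ and $\sum_\delta r_\delta S_{12}S_{23}S_{34}S_{41}$ are proportional to the previous sums, so both are holomorphic. Now set $N=4$ and compare (2.10) with (c). One finds $h\,\mathcal I\simeq0$, where
$$
h=-\Big(\frac c2+C\Big)t_8\,\mathcal Y_4+\sum_\delta r_\delta\langle J_1J_2J_3J_4\rangle_\delta
$$
is holomorphic and independent of the transverse loop momenta. Pair $h\,\mathcal I$ with its complex conjugate and integrate over these loop momenta and the $z_i$. This gives
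$$
\int_{\Sigma^4}|h|^2\exp\Big(-\sum_{i<j}k_i\cdot k_j\,G(z_i,z_j)\Big)=0,
$$
where $G$ is the scalar Green's function. For small real momenta the integral converges and the exponential is positive, so $h=0$.

Choose $e_1=e_2$ and $e_3=e_4$ to be two orthonormal transverse vectors which are orthogonal to all four momenta. Then $t_8=-2(k_1\cdot k_3)(k_1\cdot k_4)$ and, up to an overall sign,
$$
\langle J_1J_2J_3J_4\rangle_\delta=S_{12}S_{34}\big[(k_1\cdot k_2)^2S_{12}S_{34}-(k_1\cdot k_3)^2S_{13}S_{24}+(k_1\cdot k_4)^2S_{14}S_{23}\big].
$$
The part of $h$ which is cubic in the Mandelstam invariants implies $c=-2C$. Since $s^2$, $t^2$ and $u^2$ are linearly independent, the quadratic part implies that both four-point sums vanish.

The $r_\delta$ term is therefore absent for every $N$, and
$$
\boxed{\;\mathcal B\simeq C\;t_8(f_1,f_2,f_3,f_4)\;\mathcal Y_N\;\mathcal I\;} \tag{2.18}
$$
with the same constant $C$ as at four points.

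There are two independent checks of (2.18). First, (2.11) is symmetric in all $N$ states, although gluons and scalars were treated very differently. As will be seen in the next section, supersymmetry requires this symmetry of the integrated amplitude.

Second, for $N=5$ equation (2.17) gives $\mathcal Y_5=\ell^I\mathcal D_I$, where
$$
\mathcal D_I=-2k_1\cdot k_2\,\omega_I(z_4)\,\Delta(5,1)\Delta(2,3)+\text{cyclic}.
$$
This is precisely the five-form in equation (1.10) of [7]. When $e_5=\epsilon$, the only surviving term of the five-point amplitude (1.9) of [7] is proportional to $t_8\,\ell^I\mathcal D_I$, in agreement with (2.18).

The first new case is
$$
\mathcal Y_6=-(k_1+k_2)^2\Delta(6,1)\Delta(2,3)P(z_4)P(z_5)-\tfrac12(k_1+k_2+k_3)^2\Delta(6,1)\Delta(3,4)P(z_2)P(z_5)+\text{cyclic}.
$$

## 3. Superspace Amplitude

To include external fermions and odd spin structures, one can use eight-dimensional on-shell superspace, as in [11]. The sixteen left-moving polarizations of each state form a polynomial in four Grassmann variables $\eta^A$. The constant term is the scalar with polarization $\epsilon$, the quadratic terms are the six gluons, and the odd terms are fermions. Each $\eta$ lowers the charge in the $(\epsilon,\bar\epsilon)$ plane by $\frac12$.

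Eight of the left-moving supercharges act as multiplication by
$$
Q^\alpha=\sum_i\lambda^\alpha_{iA}\eta_i^A ,
$$
where $\lambda_{iA}$ are the four solutions of the eight-dimensional Weyl equation with momentum $k_i$. The right-movers are described in the same way, with $\epsilon$ replaced by $\bar\epsilon$ and supercharges $\tilde Q$. The Type IIA and IIB theories differ only in the chirality of $\tilde Q$.

For generic momenta, the $Q$'s and $\tilde Q$'s are sixteen independent linear forms. The supersymmetry Ward identities [14] state that they annihilate the generating function of amplitudes, which must therefore be divisible by $\delta^8(Q)\,\delta^8(\tilde Q)$. The maximally violating amplitudes are the terms of lowest degree,
$$
\mathcal A_N=\delta^8(Q)\,\delta^8(\tilde Q)\,F_N(k_i). \tag{3.1}
$$
They have left-moving and right-moving charges $\pm(N-4)$. For $N=4$, the other sixteen supercharges exclude terms of higher degree, so (3.1) is the whole amplitude.

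The function $F_N$ is determined by any one nonvanishing component. For four gluons and $N-4$ scalars, the coefficient in $\delta^8(Q)$ is proportional to the Green-Schwarz zero mode integral
$$
\int d^8\theta\prod_{a=1}^4\big(\theta\gamma_{mn}\theta\,f_a^{mn}\big).
$$
With a suitable normalization, this is $t_8$ plus a multiple of the Levi-Civita contraction $\varepsilon_8f_1f_2f_3f_4$ [15]. Choose $e_1=e_2=e_3=e_4=e$, where $e$ is a transverse unit vector orthogonal to $k_1,\dots,k_4$. Then the Levi-Civita term vanishes and
$$
t_8=(k_1\cdot k_2)(k_3\cdot k_4)+(k_1\cdot k_3)(k_2\cdot k_4)+(k_1\cdot k_4)(k_2\cdot k_3),
$$
which is generically nonzero.

Odd spin structures do not contribute to this component in any gauge. For an odd spin structure, each of the eight transverse $\psi$'s has a zero mode. The gluons only contain $\psi$ along $e,k_1,\dots,k_4$, so they absorb at most five of these. Each of the two odd moduli supplies one further $\psi$. Suppose $n$ of these two are $\bar\epsilon\cdot\psi$, so that at most $2-n$ are transverse. Rotational invariance of the $\psi$ correlator in the $(\epsilon,\bar\epsilon)$ plane then allows at most $n$ scalars to contribute $(\epsilon\cdot\psi)(k_j\cdot\psi)$. So at most $5+(2-n)+n=7$ transverse zero modes are absorbed, and the correlator vanishes.

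It follows that $F_N$ is obtained by pairing two copies of (2.18) and removing the factors of $t_8$. Write $Y=\mathrm{Im}\,\Omega$, with inverse $Y^{IJ}$. The integral over the transverse loop momenta is the same as at four points. The remaining loop momenta are Gaussian, with $\langle\ell^I\bar\ell^J\rangle=\pi Y^{IJ}$ and $\langle\ell^I\ell^J\rangle=0$. Up to an overall constant and a fixed normalization factor for each external state, the result is
$$
\boxed{\;\mathcal A_N=\delta^8(Q)\,\delta^8(\tilde Q)\int_{\mathcal M_2}\frac{|d^3\Omega|^2}{(\det Y)^5}\int_{\Sigma^N}\big\langle|\mathcal Y_N|^2\big\rangle\,\exp\Big(-\sum_{i<j}k_i\cdot k_j\,G(z_i,z_j)\Big)\;} \tag{3.2}
$$
Writing (2.17) as $\mathcal Y_N=\mathcal Y_{I_1\dots I_{N-4}}\ell^{I_1}\cdots\ell^{I_{N-4}}$ with symmetric coefficients, the average is
$$
\big\langle|\mathcal Y_N|^2\big\rangle=\pi^{N-4}(N-4)!\;Y^{I_1J_1}\cdots Y^{I_{N-4}J_{N-4}}\;\mathcal Y_{I_1\dots I_{N-4}}\,\overline{\mathcal Y_{J_1\dots J_{N-4}}}\,.
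$$
As at four points, the integral (3.2) is defined by analytic continuation in the momenta.

## 4. Low-Energy Expansion and Massive States

Since $\mathcal Y_N$ is regular when vertex operators collide, the integral over $\Sigma^N$ in (3.2) can be expanded directly in $s_{ij}=-k_i\cdot k_j$.

Let $H$ be the space of holomorphic one-forms, with norm $\|\omega\|^2=\frac i2\int\omega\wedge\bar\omega$. Choose an orthonormal basis $\omega_+=P/\|P\|$ and $\omega_-$. Up to a phase, (2.11) becomes
$$
\mathcal Y_N=2\det Y\,\|P\|^{N-4}\,\Psi,\qquad
\Psi=\sum_{i<j}s_{ij}\,\omega_-(z_i)\,\omega_-(z_j)\prod_{n\ne i,j}\omega_+(z_n).
$$
The Gaussian average splits into the radial factor $\langle\|P\|^{2N-8}\rangle=\pi^{N-4}(N-3)!$ and an average over $SU(2)$ rotations of the basis. The leading term is $\|\Psi\|^2=\sum_{i<j}s_{ij}^2$.

At the next order, the matrix elements of $G(z_i,z_j)$ define an operator on $H\otimes H$. After the $SU(2)$ average, it equals $\beta_0+\beta_1\tau_{ij}$, where $\tau_{ij}$ exchanges the two factors. By momentum conservation, $G$ can be taken to be the Arakelov Green's function. The trace of the operator then vanishes, and its trace against $\tau_{ij}$ is the Zhang-Kawazumi invariant $\varphi$ [16]. So $4\beta_0+2\beta_1=0$ and $2\beta_0+4\beta_1=\varphi$, which gives $\beta_1=\varphi/3$.

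Multiples of the identity drop out because $\sum_{j\neq i}s_{ij}=0$. The next term is therefore
$$
\frac\varphi3\sum_{i<j}s_{ij}\langle\Psi|\tau_{ij}-1|\Psi\rangle
=-\frac\varphi3\sum_{i<j}s_{ij}\sum_{n\neq i,j}(s_{in}-s_{jn})^2
=\frac{2\varphi}3\Big(\sum_{i<j}s_{ij}^3+3\sum_{i<j<n}s_{ij}s_{jn}s_{in}\Big).
$$
With $s_{ijn}=s_{ij}+s_{jn}+s_{in}$, momentum conservation also gives
$$
\sum_{i<j<n}s_{ijn}^3=(N-8)\sum_{i<j}s_{ij}^3+6\sum_{i<j<n}s_{ij}s_{jn}s_{in}.
$$
So the integral over $\Sigma^N$ in (3.2) equals
$$
4\pi^{N-4}(N-3)!\,(\det Y)^2\Big[\sum_{i<j}s_{ij}^2+2\varphi\sum_{i<j}s_{ij}^3-\frac\varphi3\,\mathcal O_N+O(s^4)\Big], \tag{4.1}
$$
where
$$
\mathcal O_N=(N-4)\sum_{i<j}s_{ij}^3-\sum_{i<j<n}s_{ijn}^3 .
$$

The average of $\varphi$ over $\mathcal M_2$ with measure $|d^3\Omega|^2/(\det Y)^3$ is $3/2$ [16]. The two-loop contact interactions through fourteen derivatives are therefore proportional to
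$$
(N-3)!\;\delta^8(Q)\,\delta^8(\tilde Q)\Big[\sum_{i<j}s_{ij}^2+3\sum_{i<j}s_{ij}^3-\frac12\,\mathcal O_N\Big]. \tag{4.2}
$$
For $N=4$, this reproduces the ratio of the $D^6R^4$ and $D^4R^4$ coefficients found in [16]. The polynomial $\mathcal O_N$ vanishes for $N=4,5$, and is the second cubic invariant which appears for $N\geq6$ [11,12]. Its coefficient in (4.2) cannot be obtained by matching soft limits to the known four-point and five-point amplitudes.

Finally, (2.18) extends to massive states. In worldsheet superspace, the level-$n$ state on the leading Regge trajectory with polarization $\epsilon^{\otimes(n+1)}$ has the vertex operator
$$
V^{(n)}(k)=\int d\theta\;(\epsilon\cdot DX)\,(\epsilon\cdot\partial X)^n\,e^{ik\cdot X},\qquad k^2=-2n,
$$
and $V^{(0)}$ is the scalar of section 2. Let $k'$ be a null transverse momentum with $k\cdot k'=-1$. In the product $V^{(0)}(k')V^{(n)}(k)$, only the exponentials have contractions. The residue of the resulting pole is
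$$
\int d\theta\;D\big(\epsilon\cdot DX\,e^{ik'\cdot X}\big)\,(\epsilon\cdot DX)(\epsilon\cdot\partial X)^ne^{ik\cdot X}=V^{(n+1)}(k+k'),
$$
since $(\epsilon\cdot DX)^2=0$. Every transverse momentum at level $n+1$ can be written as such a sum $k+k'$.

Taking these residues repeatedly in (2.18) gives the even spin structure chiral amplitude for four gluons and any number of states $V^{(n_j)}(k_j)$:
$$
\mathcal B\simeq C\,t_8\;\mathcal I\;\Big(\sum_ik_i\,u(z_i)\Big)^2\prod_iP(z_i)^{\,n_i+1}, \tag{4.3}
$$
where $n_i=0$ for the gluons. The double pole $k_i^2u(z_i)^2$ of a massive state is cancelled by its extra powers of $P(z_i)$. Equation (4.3) is a statement about the integrand, since the integrated amplitude with massive external states also requires mass renormalization.

The general six-point amplitude contains components which violate R-symmetry by less than the maximal amount, and these have not been computed here. They involve more than four fermion bilinears, and so require spin structure sums beyond those in (b).
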